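\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\mathbf{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Co}{[\mathcal{C}\!o]}
\newcommand{\Tr}{[\mathcal{T}\!r]}
\newcommand{\MOD}{\mathsf{Mod}_{(U),\mathfrak{b}}}
\renewcommand{\d}{\partial}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Nat}{Nat}

\title{A short proof of Koszul duality for the surgery algebra}
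\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zemke showed that the algebra underlying the Heegaard Floer link surgery formula is Koszul dual to an explicit curved $dg$-algebra. We give a shorter proof, by showing that the cobar construction of the dual is a retract of the bar-cobar resolution of the surgery algebra. The trace bimodule, its two duality identities, and the equivalence of module categories all come from this retraction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Heegaard Floer homology of an integral surgery on a link is computed by a formula of Manolescu and Ozsv\'ath \cite{MO}. Zemke \cite{ZemBordered,ZemExact} recast this formula in terms of modules over an associative algebra $\cK$, in the style of the bordered theory of Lipshitz, Ozsv\'ath and Thurston \cite{LOTBordered}. In \cite{Zem} he found a curved $dg$-algebra $\cK^!$ which is Koszul dual to $\cK$. The duality trades the many operations of an $A_\infty$-module for a single structure map, and it has since been applied to 2-component L-space links \cite{CZZ}.

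The purpose of this article is to reach the two main theorems of \cite{Zem}, Theorems~1.3 and~1.4 there, by a shorter route.

\subsection{The surgery algebra and its dual}

Let $\bF=\Z/2$, and let $\I=\bF i_0\oplus \bF i_1$ be the ring spanned by two orthogonal idempotents. The \emph{surgery algebra} $\cK$ is the sum of
\[
i_0\cK i_0=R_0=\bF[W,Z],\qquad i_1\cK i_1=R_1=\bF[U_1,T^{\pm1}],\qquad i_1\cK i_0=R_1\sigma\oplus R_1\tau,
\]
with
\[
\sigma Z=T\sigma,\qquad \sigma W=U_1T^{-1}\sigma,\qquad \tau W=T^{-1}\tau,\qquad \tau Z=U_1T\tau.
\]
Put $U_0=WZ$. The element $U=U_0+U_1$ is central.

The algebra $\cK^!$ is generated over $\I$ by
\[
w,z,\theta_0\in i_0\cK^!i_0,\qquad \varphi_+,\varphi_-,\theta_1\in i_1\cK^!i_1,\qquad s,t\in i_0\cK^!i_1.
\]
The relations say that $\theta=\theta_0+\theta_1$ is central, that $zs=s\varphi_+$ and $wt=t\varphi_-$, and that
\[
\theta^2=w^2=z^2=\varphi_\pm^2=ws=zt=s\varphi_-=t\varphi_+=0.
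\]
The differential $\mu_1$ sends $\theta_0$ to $wz+zw$ and kills the other generators. The curvature is $\mu_0=\varphi_+\varphi_-+\varphi_-\varphi_+$. We drop the subscripts on $U$ and $\theta$ when they are clear, and write $1$ for whichever idempotent is appropriate.

The \emph{monomials} of $\cK$ are
\[
U_0^kW^i,\quad U_0^kZ^i,\quad U_1^kT^j,\quad U_1^kT^j\sigma,\quad U_1^kT^j\tau\qquad (i,k\ge0,\ j\in\Z).
\]
Each of these has \emph{weight} $\wt=k$. The \emph{monomials} of $\cK^!$ are the alternating words in $w,z$ or in $\varphi_+,\varphi_-$ (including $i_0$ and $i_1$) and the elements $s,zs,t,wt$, all of weight $0$, together with their products with $\theta$, of weight $1$. In both algebras the monomials form a basis. We write $|b|$ for the word length of a monomial $b\in\cK^!$.

\subsection{Koszul duality}

We call the following eight elements $v\in\cK$ \emph{letters}, and pair each with a generator $v^!$ of $\cK^!$:
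\[
\begin{array}{c|cccccccc}
v&W&Z&U_0&\sigma&\tau&T&T^{-1}&U_1\\ \hline
v^!&w&z&\theta_0&s&t&\varphi_+&\varphi_-&\theta_1
\end{array}
\]
The \emph{cotrace} ${}^{\cK^!}\Co^{\cK}$ is the $DD$-bimodule $\I$ with $\delta^{1,1}(1)=\sum_v v^!\otimes1\otimes v$. The duality theorem gives it a strict inverse, the \emph{trace}.

\begin{thm}[Zemke]\label{thm:duality}
There is a strictly unital $AA$-bimodule ${}_{\cK}\Tr_{\cK^!}$, with underlying $(\I,\I)$-bimodule $\I$, such that
\begin{equation}\label{eq:duality}
{}_{\cK}\Tr_{\cK^!}\boxtimes{}^{\cK^!}\Co^{\cK}={}_{\cK}\bI^{\cK}
\quad\text{and}\quad
{}^{\cK^!}\Co^{\cK}\boxtimes{}_{\cK}\Tr_{\cK^!}={}^{\cK^!}\bI_{\cK^!}.
\end{equation}
Moreover, given monomials $a_1,\dots,a_n\in\cK$, only finitely many sequences of monomials $b_1,\dots,b_k\in\cK^!$ have $m_{n|1|k}(a_n,\dots,a_1,1,b_1,\dots,b_k)\ne0$, and these satisfy
\[
\sum_j(|b_j|-1)=n-1\quad\text{and}\quad \sum_j\wt(b_j)\ge\sum_i\wt(a_i).
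\]
\end{thm}

Here $\bI$ is the identity bimodule, whose only nonzero operation is $\delta^1_2$, which returns its algebra input. Our construction of $\Tr$ involves choices. For completeness, Section~\ref{sec:model} gives a short direct check of \eqref{eq:duality} for the particular model defined in \cite{Zem}. Nothing else depends on that section.

\subsection{Equivalence of categories}

Let ${}_{\cK}\MOD$ and ${}^{\cK^!}\MOD$ be Zemke's $dg$-categories of regularly $U$-adic, bonsai type-$A$ modules and regularly $U$-adic, cobonsai type-$D$ modules. We recall them in Section~\ref{sec:categories}.

\begin{thm}[Zemke]\label{thm:categories}
The functors $\Co\boxtimes-$ and $\Tr\boxtimes-$ are homotopy inverse equivalences between the $A_\infty$-categories ${}_{\cK}\MOD$ and ${}^{\cK^!}\MOD$.
\end{thm}

We do not revisit the variants for $DA$ and $DD$-bimodules in \cite[Section~4.5]{Zem}.

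\subsection{The method and earlier work}

Zemke obtains $\Tr$ by homological perturbation from an explicit homotopy, and studies that homotopy idempotent by idempotent to get boundedness and the weight inequality. His proof of the second identity in \eqref{eq:duality} then takes two filtration arguments and an enumeration of eleven trees.

We instead compare two free $dg$-algebras $\Omega\subseteq\cE$. Modules over $\cE$ are $A_\infty$-modules over $\cK$, and suitably bounded modules over $\Omega$ are type-$D$ modules over $\cK^!$. Neither algebra is curved. Our one substantial computation, Proposition~\ref{prop:resolution}, shows that $\Omega$ resolves $\cK$, as $\cE$ does. Hence there is a retraction $r\colon\cE\to\Omega$ over $\cK$, and we let the operations of $\Tr$ be its coefficients. The first identity in \eqref{eq:duality} then says that $r$ lies over $\cK$, and the second says that $r$ is a retraction.

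The tools are classical. The cobar construction with curvature is due to Positselski; see \cite{Pos}. Its relation to dualizing bimodules in bordered Floer homology appears in \cite[Section~8]{LOTMorphisms}. Zhan \cite{Zhan} passes from a rank one $AA$-bimodule to an $A_\infty$-map into a cobar resolution, and we run this passage backwards. The filtration by words in Proposition~\ref{prop:resolution} is Priddy's \cite{Priddy}. Proposition~\ref{prop:retraction} is the usual lifting argument for free $dg$-algebras \cite{Munkholm}; compare the splitting of the Koszul resolution off the bar resolution in \cite{SW}. The last step of Section~\ref{sec:equivalence} is a standard argument from \cite[Chapter~1]{Seidel}. We prove what we need from each of these.

\section{Algebraic background}

\subsection{Bimodules and box tensor products}

Our conventions are those of \cite{Zem}. All maps are $\I$-linear, and sequences of inputs are assumed to have matching idempotents. The structure relation of $\Co$ is the following identity in $\cK^!\otimes_\bF\cK$, where $u$ and $v$ range over letters:
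\begin{equation}\label{eq:DD}
\sum_{u,v}u^!v^!\otimes vu=\sum_v\mu_1(v^!)\otimes v+\mu_0\otimes i_1.
\end{equation}
Coefficient by coefficient, it says that $WZ=ZW=U_0$, $TT^{-1}=T^{-1}T=i_1$, $\sigma Z=T\sigma$, $\tau W=T^{-1}\tau$, and that $U$ is central.

The structure relation of an $AA$-bimodule asks that the sum of all ways to apply one operation ($m_{*|1|*}$ or some $\mu_i$, including $\mu_0$), and then $m_{*|1|*}$, be zero. The bimodule is \emph{strictly unital} if $m_{1|1|0}(1,x)=m_{0|1|1}(x,1)=x$ and all other operations with an idempotent algebra input vanish. The two box tensor products in \eqref{eq:duality} have structure maps
\begin{align}
\delta^1_{n+1}(a_n,\dots,a_1,1)&=\sum m_{n|1|k}(a_n,\dots,a_1,1,v_1^!,\dots,v_k^!)\otimes v_k\cdots v_1,\label{eq:box1}\\
\delta^1_{k+1}(1,b_1,\dots,b_k)&=\sum v_1^!\cdots v_n^!\otimes m_{n|1|k}(v_n,\dots,v_1,1,b_1,\dots,b_k).\label{eq:box2}
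\end{align}
Both sums run over all sequences of letters, including the empty one.

\subsection{The bar-cobar resolution}

Let $\cE$ be the algebra over $\I$ generated by \emph{brackets} $[a_n|\cdots|a_1]$, for $n\ge1$, which depend $(\I,\I)$-linearly on $a_n\otimes_\I\cdots\otimes_\I a_1\in\cK^{\otimes n}$. We impose that $[1]=1$, and that a bracket with $n\ge2$ vanishes if it has an idempotent entry. Thus $\cE$ is free over $\I$ on the brackets of non-idempotent monomials. Such a bracket has \emph{degree} $n-1$ and \emph{weight} $\sum\wt(a_i)$, and both add under multiplication. The differential is the derivation which \emph{cuts} or \emph{merges} at each bar:
\begin{equation}\label{eq:dE}
\d[a_n|\cdots|a_1]=\sum_{i=1}^{n-1}\Big([a_n|\cdots|a_{i+1}]\,[a_i|\cdots|a_1]+[a_n|\cdots|a_{i+1}a_i|\cdots|a_1]\Big).
\end{equation}
Let $\pi\colon\cE\to\cK$ be the map of $dg$-algebras which sends $[a]$ to $a$ and kills longer brackets. The subscript $\ge k$ will denote the span of the basis elements of weight at least $k$. Both $\d$ and $\pi$ respect this filtration.

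The \emph{cube} on a finite set is the complex spanned by its subsets, whose differential adds one element in all possible ways. It is a tensor power of $\bF\xrightarrow{1}\bF$, so it is acyclic unless the set is empty.

\begin{lem}\label{lem:E}
For each $k\ge0$, the map $\pi\colon\cE_{\ge k}\to\cK_{\ge k}$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
Filter products of brackets by their total number $N$ of entries. The subcomplex with $N\le1$ maps isomorphically onto $\cK_{\ge k}$. Merging lowers $N$, so for $N\ge2$ the $N$-th graded piece is a sum of cubes on the $N-1$ gaps between entries, and is acyclic.
\end{proof}

\section{Koszul duality}

In this section we construct the subalgebra $\Omega$ and the retraction onto it, and deduce Theorem~\ref{thm:duality}.

\subsection{A smaller resolution}

For each monomial $b\in\cK^!$ of length $n>0$, define
\[
b^*=\sum_{v_1^!\cdots v_n^!=b}[v_n|\cdots|v_1]\in\cE.
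\]
For example, $(wz)^*=[Z|W]$ and $(zs)^*=[\sigma|Z]+[T|\sigma]$. The element $b^*$ has degree $|b|-1$ and weight $\wt(b)$. These sums are nonempty and pairwise disjoint. Discarding one bracket from each, we see that $\cE$ is freely generated by the $b^*$ together with the \emph{remaining brackets}.

Let $\Omega\subseteq\cE$ be the subalgebra generated over $\I$ by the $b^*$. For $y\in\Omega$, write $\langle y;b_1,\dots,b_k\rangle$ for the coefficient of $b_k^*\cdots b_1^*$ in $y$, extended linearly in each $b_j$. When $k=0$ this is the constant term of $y$.

\begin{lem}\label{lem:dOmega}
With $b_1,b_2$ ranging over monomials of positive length, we have
\begin{equation}\label{eq:dOmega}
\d b^*=\sum_{b_1b_2=b}b_2^*b_1^*+\sum_{b_1}\langle b^*;\mu_1(b_1)\rangle\, b_1^*+\langle b^*;\mu_0\rangle\, i_1.
\end{equation}
In particular, $\Omega$ is a $dg$-subalgebra of $\cE$.
\end{lem}
\begin{proof}
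Apply $\id\otimes\d$ to
\[
\sum_{|b|=n}b\otimes b^*=\sum v_1^!\cdots v_n^!\otimes[v_n|\cdots|v_1].
\]
The cuts give the first term of \eqref{eq:dOmega}. In each merge, substitute \eqref{eq:DD}. By the Leibniz rule, the resulting $\mu_1$ terms add up to $\sum_{|b_1|=n-1}\mu_1(b_1)\otimes b_1^*$. The $\mu_0$ terms have an idempotent entry, so they vanish unless $n=2$, when they give $\mu_0\otimes i_1$.
\end{proof}

\begin{prop}\label{prop:resolution}
For each $k\ge0$, the map $\pi\colon\Omega_{\ge k}\to\cK_{\ge k}$ is a quasi-isomorphism.
\end{prop}
\begin{proof}
By the five lemma and induction on $k$, it suffices to treat $\pi\colon\Omega\to\cK$ and its associated graded map for the weight filtration. Passing to the associated graded deletes the middle term of \eqref{eq:dOmega}, and sets $WZ$, $\sigma W$ and $\tau Z$ to zero. One argument handles both maps, and we use the same notation for both. In either case $R_0$ and $R_1$ have the form
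\[
\bF[X,Y,U]/(XY+e),\qquad e\in\{U,1,0\},
\]
where $(X,Y)$ is $(W,Z)$ or $(T,T^{-1})$. The elements $U^iX^j$ and $U^iY^j$ form a basis.

\emph{The summands $\Omega_\varepsilon=i_\varepsilon\Omega i_\varepsilon$.}
Order the words in $U,X,Y$ by length, and then lexicographically with $U<X<Y$. Call a gap between adjacent letters \emph{optional} if these letters read $XY$, $YX$, $XU$ or $YU$. The largest word occurring in $b^*$ is an alternating word in $X$ and $Y$, followed by $U$ if $\theta$ divides $b$. This matches the generators $b^*$ bijectively with the nonempty words all of whose gaps are optional. By concatenation, a basis element $b_l^*\cdots b_1^*$ is therefore the same as a word together with a set of cut gaps which contains every non-optional gap.

Filter $\Omega_\varepsilon$ by the underlying word. The last two terms of \eqref{eq:dOmega} shorten the word. The word underlying a term $b_2^*b_1^*$ occurs in $b^*$, so it is at most the largest word of $b^*$, and the terms where equality holds are exactly the ways of cutting that word once. Hence the graded piece of a word is the cube on its optional gaps. The words without optional gaps are $U^iX^j$ and $U^iY^j$. They span a subcomplex which $\pi$ maps isomorphically onto $R_\varepsilon$. The quotient is acyclic, since it has an exhaustive, bounded below filtration with acyclic pieces.

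\emph{The summand $i_1\Omega i_0$.}
This is $\Omega_1\otimes Q\otimes\Omega_0$, where $Q$ is spanned by the eight $b^*$ with $b\in i_0\cK^!i_1$. The map $\pi$ factors through the quotient complex $R_1\otimes Q\otimes R_0$. The quotient map is a quasi-isomorphism, as we see by filtering $Q$ by $|b|$ and applying the previous case and the K\"unneth formula.

The quotient is a complex of free modules over $R_1\otimes R_0=R_0[U_1,T^{\pm1}]$, and splits into an $s$ part and a $t$ part. By \eqref{eq:dOmega}, the $s$ part has differential
\begin{gather*}
\d s^*=0,\qquad \d(\theta s)^*=(U_1+U_0)s^*,\qquad \d(zs)^*=(T+Z)s^*,\\
\d(\theta zs)^*=(U_1+U_0)(zs)^*+(T+Z)(\theta s)^*.
\end{gather*}
This is the Koszul complex of $(U_1+U_0,\,T+Z)$. The sequence is regular, since its members are monic in $U_1$ and in $T$. So the homology is the quotient ring $R_0[Z^{-1}]=\bF[U,Z^{\pm1}]$, which $\pi$ maps isomorphically onto $R_1\sigma$ by $U^iZ^j\mapsto U^iT^j\sigma$. The $t$ part is identical, with $W,T^{-1},\tau$ in place of $Z,T,\sigma$.
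\end{proof}

\begin{rem}
The general theory of nonhomogeneous Koszul algebras \cite[Chapter~5]{PP} does not give this directly. The word $UT^{-1}\sigma$ is nonzero modulo the quadratic parts of the relations listed after \eqref{eq:DD}, but in $\cK$ it equals the shorter word $\sigma W$. Thus the Poincar\'e--Birkhoff--Witt property fails, which is why we treat $i_1\Omega i_0$ by a regular sequence.
\end{rem}

\subsection{The retraction}

\begin{prop}\label{prop:retraction}
There are a map of $dg$-algebras $r\colon\cE\to\Omega$ of degree $0$ and a linear map $h\colon\cE\to\cE$ of degree $1$, both respecting the weight filtration, such that
\begin{gather}
r|_\Omega=\id,\qquad \pi r=\pi,\label{eq:r}\\
h|_\Omega=0,\qquad h(xy)=h(x)y+r(x)h(y),\qquad \d h+h\d=\id+r.\label{eq:h}
\end{gather}
\end{prop}
\begin{proof}
We may prescribe $r$ and $h$ freely on the generators of $\cE$ and extend by the product rules. All of the required identities then pass from generators to products. Set $r(b^*)=b^*$ and $h(b^*)=0$. We treat the remaining brackets $g$ by induction on degree. Let $k=\wt(g)$.

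If $g=[a]$ has degree $0$, write $a=v_l\cdots v_1$ as a product of letters, $k$ of which are $U$, and set $r(g)=[v_l]\cdots[v_1]$. Otherwise $r(\d g)$ is already defined, and is a cycle in $\Omega_{\ge k}$ killed by $\pi$. By Proposition~\ref{prop:resolution} it has a primitive in $\Omega_{\ge k}$, which we take as $r(g)$. We choose it with the degree and idempotents of $g$, so that $\pi r(g)=0=\pi(g)$.

In both cases, $g+r(g)+h(\d g)$ is a cycle, by the last identity of \eqref{eq:h} applied to $\d g$. It lies in $\cE_{\ge k}$ and is killed by $\pi$. By Lemma~\ref{lem:E} it has a primitive in $\cE_{\ge k}$ of the correct degree and idempotents, which we take as $h(g)$.
\end{proof}

The homotopy $h$ is not needed for Theorem~\ref{thm:duality}.

\subsection{Dualizing bimodules}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
The output of an operation on $\I$ is a scalar times the idempotent dictated by its inputs, so we only specify the scalar. For $n\ge1$, $k\ge0$ and monomials $b_j$ of positive length, put
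\[
m_{n|1|k}(a_n,\dots,a_1,1,b_1,\dots,b_k)=\langle r(g);b_1,\dots,b_k\rangle,\qquad g=[a_n|\cdots|a_1].
\]
Put $m_{0|1|1}(1,1)=1$, and let all other operations on monomials vanish. These operations are strictly unital, by the relations defining $\cE$. The last assertion of the theorem holds because $r(g)$ is a finite sum of products of degree $n-1$ and weight at least $\wt(g)$. It shows that the sums \eqref{eq:box1} and \eqref{eq:box2} are finite.

We check the structure relation. Suppose first that $n\ge1$ and all $|b_j|>0$. Since $r$ is multiplicative, the terms which compose two $m$'s or multiply two $a$'s add up to $\langle r(\d g);b_1,\dots,b_k\rangle$. By Lemma~\ref{lem:dOmega}, the terms which apply $\mu_0$, $\mu_1$ or $\mu_2$ among the $b$'s add up to $\langle\d r(g);b_1,\dots,b_k\rangle$. These cancel. If $n=0$ and all $|b_j|>0$, every term vanishes. If some $b_j$ is an idempotent, the only possible terms are the two in which $b_j$ is absorbed to its left or to its right, by $\mu_2$ or $m_{0|1|1}$, and they cancel.

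The map $\pi$ sends $(v^!)^*$ to $v$ and kills the other $b^*$. Hence \eqref{eq:box1} vanishes for $n=0$, and for $n\ge1$ it equals
\[
1\otimes\pi r(g)=1\otimes\pi(g).
\]
This is $1\otimes a_1$ if $n=1$ and is zero otherwise, which is the first identity.

Next, let $b$ and all $b_j$ have positive length. By the definition of $b^*$, the coefficient of $b$ in \eqref{eq:box2} is
\[
\langle r(b^*);b_1,\dots,b_k\rangle=\langle b^*;b_1,\dots,b_k\rangle.
\]
This is $1$ if $k=1$ and $b_1=b$, and is zero otherwise. The only other contribution to \eqref{eq:box2} comes from $m_{0|1|1}(1,1)$, and gives $\delta^1_2(1,1)=1\otimes1$. This is the second identity.
\end{proof}

\section{Module categories}

We now identify Zemke's modules with differential modules over $\cE$ and $\Omega$, and deduce Theorem~\ref{thm:categories} from Proposition~\ref{prop:retraction}.

\subsection{Categories}\label{sec:categories}

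A \emph{filtered module} is a left $\I$-module $M$ with a complete, Hausdorff, decreasing filtration such that $M_{\ge i}=M$ for $i\ll0$. (Modules in \cite{Zem} are identified with their completions.) We filter $\cK$ by $\wt$ and $\cK^!$ by $-\wt$, and filtration levels add in tensor products. A map is \emph{weakly filtered} if it lowers the filtration by at most a constant. A family of maps is \emph{commensurate} if one constant works for all of them.

\begin{define}[\cite{Zem}]\label{def:categories}\leavevmode
\begin{enumerate}
\item An object of ${}_{\cK}\MOD$ is a strictly unital $A_\infty$-module over $\cK$, on a filtered module, with two properties. First, the composites of the $m_j$ and the product of $\cK$, along all trees, are commensurate (\emph{regularly $U$-adic}). Second, the composites not involving $m_1$ vanish in all large degrees, where each $m_{n+1}$ contributes $n-1$ to the degree (\emph{bonsai}). A morphism is a strictly unital, commensurate family $(f_{n+1})_{n\ge0}$ which vanishes for $n\gg0$.
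\item An object of ${}^{\cK^!}\MOD$ is a type-$D$ structure $\delta^1\colon M\to\cK^!\otimes M$, on a filtered module, with two properties. First, the iterates $\delta^k$ are commensurate (\emph{regularly $U$-adic}). Second, for monomials $b_j$ of positive length, the coefficient of $b_1\otimes\cdots\otimes b_k$ in $\delta^k$ vanishes once $\sum(|b_j|-1)$ is large (\emph{cobonsai}). A morphism is a weakly filtered map $M\to\cK^!\otimes N$ involving only monomials of bounded length.
\end{enumerate}
Morphisms need not be cycles. The differential and composition are the usual ones.
\end{define}

Call a differential module over $\cE$ or $\Omega$, on a filtered module, \emph{tame} if its differential and its action map are weakly filtered, and all elements of sufficiently large degree act by zero. We do not assume that the module is graded.

\begin{lem}\label{lem:tame}
The objects of ${}_{\cK}\MOD$ are the tame $\cE$-modules, via
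\[
m_1(x)=\d x,\qquad m_{n+1}(a_n,\dots,a_1,x)=[a_n|\cdots|a_1]\,x.
\]
The objects of ${}^{\cK^!}\MOD$ are the tame $\Omega$-modules, via
\[
\delta^1(x)=1\otimes\d x+\sum_{|b|>0}b\otimes b^*x.
\]
\end{lem}
\begin{proof}
By \eqref{eq:dE} and \eqref{eq:dOmega}, the structure relations amount to $\d^2=0$ and the Leibniz rule. The operators in the bonsai and cobonsai conditions are exactly the actions of products of generators, and the two notions of degree agree. The operators in the $U$-adic conditions are the same, with copies of $\d$ interspersed. Those conditions ask that an operator whose generators have total weight at least $k$ raise the filtration by at least $k-C$, for a fixed $C$. By the Leibniz rule, such an operator has the form $x\mapsto yx+y'\d x$ with $y,y'$ of weight at least $k$. So the conditions hold exactly when $\d$ and the action are weakly filtered.
\end{proof}

\subsection{The two functors}

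Write $\cF=\Co\boxtimes-$ and $\cG=\Tr\boxtimes-$. We view a type-$A$ morphism $f\colon M\to N$ as a map $f_1$ together with operators $f(g)=f_{n+1}(a_n,\dots,a_1,-)$, one for each bracket $g=[a_n|\cdots|a_1]$ of non-idempotent monomials, extended linearly in $g$.

Under Lemma~\ref{lem:tame}, the functor $\cF$ restricts an $\cE$-module to $\Omega$, and
\[
\cF(f)=1\otimes f_1+\sum_{|b|>0}b\otimes f(b^*).
\]
It preserves the conditions of Definition~\ref{def:categories}, and it respects differentials and compositions by the computation in Lemma~\ref{lem:dOmega}. So it is a $dg$-functor.

The functor $\cG$ pulls an $\Omega$-module back along $r$, which preserves tameness. On composable type-$D$ morphisms $\phi_1,\dots,\phi_d$, the morphism $\cG_d(\phi_d,\dots,\phi_1)$ is defined as usual (compare \cite[Section~2.3]{LOTBimodules}): one feeds the algebra outputs of
\[
\delta\circ\phi_d\circ\delta\circ\cdots\circ\phi_1\circ\delta,\qquad\delta=\sum_{k\ge0}\delta^k,
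\]
into $\Tr$. The structure relation of $\Tr$ on these outputs is the $A_\infty$-functor relation. Indeed, the terms in which a $\mu_i$ of $\cK^!$ meets no $\phi_j$ cancel by the type-$D$ relation, and those in which it meets one or two produce $\d\phi_j$ or $\phi_{j+1}\circ\phi_j$.

Concretely, the operator $\cG_d(\phi_d,\dots,\phi_1)(g)$ is obtained from the products $b_k^*\cdots b_1^*$ in $r(g)$ by replacing $d$ factors, in all ways, with the corresponding coefficients of the $\phi_j$. Each term consists of at most $2d+1$ blocks. A block vanishes if its degree is large, and raises the filtration by at least its weight minus a constant. Hence $\cG_d(\phi_d,\dots,\phi_1)$ is a morphism of ${}_{\cK}\MOD$. Its component with no algebra inputs is the coefficient of $1$ in $\phi_1$ if $d=1$, and is zero otherwise. Since $r(b^*)=b^*$ has a single factor, we get an equality of $A_\infty$-functors
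\begin{equation}\label{eq:FG}
\cF\circ\cG=\id.
\end{equation}

\subsection{Equivalence of categories}\label{sec:equivalence}

\begin{lem}\label{lem:kernel}
On each morphism complex, $\cF$ is surjective with acyclic kernel.
\end{lem}
\begin{proof}
To lift a type-$D$ morphism, read off $f_1$ and the $f(b^*)$ from its coefficients, and let $f$ vanish on the remaining brackets.

For a tame $\cE$-module $M$, write $M'=\cG\cF(M)$. This is $M$ with $y\in\cE$ acting as $r(y)$. Define $\eta_M\colon M\to M'$ by
\[
(\eta_M)_1=\id,\qquad \eta_M(g)\,x=h(g)\,x,
\]
using the action on $M$. It is a morphism, because $M$ is tame and $h$ is filtered of degree $1$. By \eqref{eq:h}, the operator $(\d\eta_M)(g)$ is the action of $\d h(g)+h(\d g)+g+r(g)=0$, so $\eta_M$ is a cycle. Write $\eta_M=\id+\nu$ as a family of maps on the underlying space. The components of the $p$-fold composite $\nu^p$ are actions of elements of degree at least $p$, so $\nu$ is nilpotent. Therefore $\eta_M$ has the inverse $\sum_p\nu^p$, which is again a cycle.

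Now let $f\colon M\to N$ be a cycle with $\cF(f)=0$, and let $X=M\oplus N$ be its mapping cone. A product of brackets acts on $X$ with off-diagonal entry a sum of three-block terms $y\,f(g)\,y'$, so $X$ is tame. Since $\cF(f)=0$, the module $X$ is a direct sum over $\Omega$, and so $X'=M'\oplus N'$. Let $\kappa\colon M\to N'$ be the off-diagonal entry of $\eta_X$. The same entry of the equation $\d\eta_X=0$ reads
\[
\d\kappa=\eta_N\circ f.
\]
Also $\cF(\kappa)=0$, because $\kappa_1=0$ and $h(b^*)=0$. Thus $f$ is the boundary of $\eta_N^{-1}\circ\kappa$, which lies in the kernel of $\cF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:categories}]
By \eqref{eq:FG}, we only need a homotopy equivalence $\cG\cF\simeq\id$. Write $\Nat(P,P')$ for the complex of prenatural transformations between $A_\infty$-functors $P$ and $P'$. An element assigns a morphism $P(M_0)\to P'(M_d)$, multilinearly, to each chain of $d\ge0$ morphisms from $M_0$ to $M_d$.

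For $P,P'\in\{\id,\cG\cF\}$ we have $\cF P=\cF P'=\cF$. Applying $\cF$ therefore gives a chain map
\[
\Nat(P,P')\to\Nat(\cF,\cF),
\]
which respects identities and composition. It is surjective by Lemma~\ref{lem:kernel}. Its kernel is complete for the filtration by $d$, and the graded pieces are products of complexes of $\bF$-linear maps into the acyclic complexes of that lemma. So the kernel is acyclic, and the map is a quasi-isomorphism.

Lift the homology class of $\id_\cF$ to cycles in $\Nat(\id,\cG\cF)$ and $\Nat(\cG\cF,\id)$. Both of their composites map to the class of $\id_\cF$, and hence are homologous to the identity.
\end{proof}

\section{Examples}

\subsection{A sample action}

In degree $1$, choosing $r$ means deriving a relation of $\cK$ from those in \eqref{eq:DD}. For instance, take $r[UT^{-1}\sigma]=[U][T^{-1}][\sigma]$. The derivation
\[
\sigma W=T^{-1}T\sigma W=T^{-1}\sigma ZW=T^{-1}\sigma U=T^{-1}U\sigma=UT^{-1}\sigma
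\]
gives, with one term for each equality, the choice
\[
r[\sigma|W]=(\varphi_+\varphi_-)^*s^*w^*+\varphi_-^*(zs)^*w^*+\varphi_-^*s^*(wz)^*+\varphi_-^*(\theta s)^*+(\theta\varphi_-)^*s^*.
\]
The second term, for example, records that $m_{2|1|3}(\sigma,W,1,w,zs,\varphi_-)=1$.

\subsection{Zemke's model of the trace}\label{sec:model}

We finish by checking \eqref{eq:duality} for the bimodule defined in \cite[Section~3.4]{Zem}, using only its construction.

Let $C$ be the graded dual of $\cK^!$. We denote its dual basis by $b^*$, now allowing $b=1$. For $c\in C$, put $(c\cdot b)(x)=c(bx)$ and $c_v(x)=c(xv^!)$. On $\cK\otimes C$, let
\[
D(a\otimes c)=\sum_v av\otimes c_v+a\otimes(c\circ\mu_1),
\]
and let $\Pi$ be the projection onto the span of the elements $1\otimes1^*$. Zemke writes $D=d+\alpha$, with $\Pi d=0$, and specifies a map $H$ with $dH+Hd=\id+\Pi$. The map $H$ raises the length of $c$ by one, while $d$ and $\alpha$ lower it by one. His operations are the sums of all composites
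\[
\Pi\circ\alpha_N\circ H\circ\cdots\circ H\circ\alpha_1\,(1\otimes1^*)
\]
in which each $\alpha_l$ is left multiplication by the next input $a_i$, the right action of the next input $b_j$, or $\alpha$.

Spell monomials of $\cK$ as words in letters as in the introduction, with all powers of $U$ extracted and placed first. We need three facts, read off from the diagrams defining $H$:
\begin{enumerate}
\item[(a)] $H(1\otimes c)=0$ for all $c$.
\item[(b)] $H(\sum_v v\otimes c_v)=1\otimes c$ if $c=b^*$ with $|b|>0$. Exactly one summand survives. It is the one with $v\in\{\sigma,\tau\}$ if $b\in i_0\cK^!i_1$, the one with $v=U$ if $b=\theta$, and the one with $v\ne U$ otherwise.
\item[(c)] $H(a\otimes1^*)=a'\otimes(v^!)^*$ if $a$ is spelled $a'v$, with last letter $v$.
\end{enumerate}

\begin{prop}
Zemke's bimodule satisfies both identities in \eqref{eq:duality}.
\end{prop}
\begin{proof}
In a composite contributing to \eqref{eq:box1}, the length of $c$ rises $N-1$ times and falls $N-n$ times, so $n=1$. The first step must be multiplication by $a_1$, since the others kill $1\otimes1^*$. By (c), $DH$ and $dH$ agree on $\cK\otimes1^*$, so $\alpha H$ vanishes there. The remaining steps therefore remove the letters of $a_1$ one at a time. The result is nonzero exactly when $v_k\cdots v_1$ is the spelling of $a_1$. This is the first identity.

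For the second, (b) and induction give, for each monomial $b'$ of length $j$,
\[
\sum_{v_1^!\cdots v_j^!=b'}Hv_j\cdots Hv_1(1\otimes1^*)=1\otimes b'^*.
\]
Consider the coefficient of a monomial $b$ in \eqref{eq:box2}. After any initial run of left multiplications, each followed by $H$, the sum over the letters used thus lies in $1\otimes C$. On this subspace $HD=Hd$, by (a) and (b), and $\Pi D=0$. Hence a following $\alpha$ is killed by both $H$ and $\Pi$. A final multiplication by a letter is killed by $\Pi$. A right action preserves $1\otimes C$, so by (a) it must be the last step.

So the only surviving composites apply all of the $v_i$ and then a single $b_1$. They add up to $\Pi(1\otimes b^*\cdot b_1)$, whose coefficient is $b^*(b_1)$. This is the second identity.
\end{proof}

\end{document}
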